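\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\VDM}{VDM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Szeg\H{o}'s inequality and Fekete's diameters]{Szeg\H{o}'s inequality and Fekete's diameters\\ in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

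\begin{abstract}
We extend Szeg\H{o}'s lower bound for the norms of orthogonal polynomials to every non-pluripolar compact set $K\subseteq\C^n$, $n\ge2$. The bound involves only the transfinite diameter $\delta(K)$ and a logarithmic integral against the equilibrium measure of $K$, and it is sharp in each degree. For the equilibrium measure itself, equality in a single degree forces the Green function of $K$ to be that of a complex ellipsoid. We deduce that the $N$-th diameter $\delta_N(K)$ always exceeds $\delta(K)$, and that the infimum of $\delta_N(K)/\delta(K)$ over all $K$ is $1+\frac{(n+1)^2}{4n}\frac{\log N}{N}+O\bigl(\frac1N\bigr)$. We also show that Fekete's monotonicity theorem does not extend to several variables: in every sufficiently large dimension there is a convex body with $\delta_2>\delta_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sct:intro}

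Extremal problems for polynomials give a classical way to measure the size of a compact set. In the plane, their relation to potential theory is expressed both by limit theorems and by inequalities that hold for every set and in every degree.

In 1923, M.~Fekete \cite{Fe23} considered the largest possible geometric mean of the mutual distances between $N+1$ points of a compact set $K\subseteq\C$. He proved that these numbers $\delta_N(K)$ do not increase with $N$. Their limit $\delta(K)$, the transfinite diameter, was identified with the logarithmic capacity by G.~Szeg\H{o}. For continua, Ch.~Pommerenke \cite{Po64} obtained the sharp bound $\delta_N(K)\ge(N+1)^{1/N}\delta(K)$. A second basic inequality concerns the monic orthogonal polynomials $p_k$ of a measure $\nu$. If $\mu_K$ is the equilibrium measure of $K$, that is, the harmonic measure with pole at infinity, and $f$ is the density of the absolutely continuous part of $\nu$ with respect to $\mu_K$, then
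\begin{equation}\label{eq:szego1}
\|p_k\|_{L^2(\nu)}^2\ge\delta(K)^{2k}\exp\int\log f\,d\mu_K .
\end{equation}
On the circle this is due to Szeg\H{o}; see \cite{Sz75}. The case of finitely many smooth curves and arcs belongs to the theory of H.~Widom \cite{Wi69}, and G.~Alpan \cite{Al19} proved \eqref{eq:szego1} for all non-polar compact sets. The normalized norms $\|p_k\|/\delta(K)^k$ are known as Widom factors. For recent work on Riemann surfaces and algebraic curves, see S.~Lahiry \cite{La26} and N.~Levenberg and S.~Ma'u \cite{LM26}.

In the 1950s, F.~Leja \cite{Le59} defined $\delta_N(K)$ for $K\subseteq\C^n$ by means of Vandermonde determinants. These determinants no longer factor, so Fekete's proof of monotonicity breaks down, and Leja asked whether the sequence converges. V.~P.~Zakharyuta \cite{Za75} proved convergence by a method that leaves monotonicity undecided. R.~Rumely \cite{Ru07} expressed the limit in terms of pluripotential theory; see also L.~DeMarco and R.~Rumely \cite{DR07}. The leading asymptotics of Gram determinants and the equidistribution of Fekete points were established by R.~Berman and S.~Boucksom \cite{BB10} and by the same authors with D.~Witt Nystr\"om \cite{BBW11}. Error terms under regularity assumptions on $K$ were given by T.-C.~Dinh, X.~Ma, and V.-A.~Nguy\^en \cite{DMN17}. The closest predecessor of our work is the paper of G.~Alpan and M.~Zinchenko \cite{AZ25}, who obtained versions of \eqref{eq:szego1} for products of planar sets.

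This article addresses two questions which, to our knowledge, have remained open. Does Szeg\H{o}'s inequality have an analog for an arbitrary compact set in $\C^n$? Is Leja's sequence monotone? We answer the first question affirmatively, with the best constant in each degree, and the second one negatively. We also determine, up to $O(1/N)$, how close $\delta_N(K)/\delta(K)$ can be to $1$.

To state the results, fix $n\ge2$. Let $\cP_N$ be the space of polynomials on $\C^n$ of degree at most $N$, and let $\cH_k$ be the space of homogeneous polynomials of degree $k$. Put
\begin{gather*}
m_N:=\dim\cP_N=\binom{N+n}{n},\qquad h_k:=\dim\cH_k=\binom{k+n-1}{n-1},\\
l_N:=\sum_{k=1}^Nkh_k=\frac{nNm_N}{n+1}.
\end{gather*}
For $z_1,\dots,z_{m_N}\in\C^n$, let $\VDM_N(z_1,\dots,z_{m_N}):=\det(z_i^\alpha)_{i,\,|\alpha|\le N}$. The \emph{$N$-th diameter} and the \emph{transfinite diameter} of a compact set $K\subseteq\C^n$ are
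\[
\delta_N(K):=\max_{z_i\in K}|\VDM_N(z_1,\dots,z_{m_N})|^{1/l_N}
\quad\text{and}\quad
\delta(K):=\lim_{N\to\infty}\delta_N(K).
\]
If $K$ is not pluripolar, then $\delta(K)>0$, and $K$ has a Green function $V_K$ and an equilibrium measure $\mu_K=(\ddc V_K)^n$; see Subsection~\ref{subsct:green}. The equilibrium measure of the closed Euclidean unit ball $B$ is the normalized surface measure $\sigma$ on $\partial B$.

Let $\nu$ be a positive measure on $\C^n$ with finite moments of all orders. Write $\nu=f\mu_K+\nu_s$ with $\nu_s$ singular to $\mu_K$, and put
\[
S_K(\nu):=\exp\int\log f\,d\mu_K,\qquad
D_N(\nu):=\det\Bigl(\int z^\alpha\bar z^\beta\,d\nu\Bigr)_{|\alpha|,|\beta|\le N}.
\]
If $S_K(\nu)>0$, then all $D_N(\nu)$ are positive. The quotient
\[
R_k(\nu):=D_k(\nu)/D_{k-1}(\nu)
\]
is the product of the squared norms of the $h_k$ monic orthogonal polynomials of degree $k$, for any ordering of the monomials that respects the degree. We define the \emph{$k$-th Widom factor} by
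\begin{equation}\label{def:W}
W_k(\nu,K):=\biggl(\frac{R_k(\nu)}{R_k(\sigma)}\biggr)^{1/h_k}\biggl(\frac{\delta(B)}{\delta(K)}\biggr)^{2k}.
\end{equation}
For $n=1$ the same formula gives $\|p_k\|^2_{L^2(\nu)}/\delta(K)^{2k}$. Our first theorem is therefore a direct extension of \eqref{eq:szego1}.

\begin{theorem}\label{thm:szego}
Let $n\ge2$, let $K\subseteq\C^n$ be a non-pluripolar compact set, and let $\nu$ be a positive measure with finite moments and $S_K(\nu)>0$. Then
\[
W_k(\nu,K)\ge S_K(\nu)\qquad\text{for every }k\ge1.
\]
\end{theorem}

No regularity of $K$ is assumed. The quantities attached to the ball are explicit, and by Lemma~\ref{lem:ballAsymp} the theorem yields
\[
R_k(\nu)^{1/h_k}\ge c_n\,k^{-(n-1)/2}\,\delta(K)^{2k}\,S_K(\nu)
\]
with $c_n>0$ depending only on $n$. The ball shows that the power of $k$, which is absent in one variable, cannot be improved.

By an \emph{ellipsoid} we mean the image of $B$ under an invertible complex affine map. In the plane, every lemniscate of degree $k$ gives equality in \eqref{eq:szego1} with $\nu=\mu_K$. The case of equality is much more rigid in several variables.

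\begin{theorem}\label{thm:equality}
Let $K$ be as in Theorem~\ref{thm:szego}. If $W_k(\mu_K,K)=1$ for one $k\ge1$, then $V_K$ is the Green function of an ellipsoid. Conversely, if $V_K$ is the Green function of an ellipsoid, then $W_k(\mu_K,K)=1$ for all $k\ge1$.
\end{theorem}

Let $\cD_N(K)$ be the maximum of $D_N(\nu)$ over all probability measures $\nu$ on $K$. This is the value of the $D$-optimal design problem of degree $N$. The two theorems give an exact isoperimetric inequality for it.

\begin{cor}\label{cor:design}
Let $K$ be as in Theorem~\ref{thm:szego} and let $N\ge1$. Then
\[
\frac{\cD_N(K)}{\delta(K)^{2l_N}}\ge\frac{\cD_N(B)}{\delta(B)^{2l_N}},
\]
with equality if and only if the polynomial hull of $K$ is an ellipsoid.
\end{cor}

We turn to the diameters. Define a constant depending only on $n$ and $N$ by
\begin{equation}\label{def:gamma}
\gamma_N:=m_N!\,D_N(\sigma)\,\delta(B)^{-2l_N}.
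\end{equation}

\begin{theorem}\label{thm:fekete}
Let $K$ be as in Theorem~\ref{thm:szego}. For every $N\ge1$,
\[
\delta_N(K)\ge\gamma_N^{1/(2l_N)}\,\delta(K)>\delta(K).
\]
Moreover, with the infimum taken over all non-pluripolar compact subsets of $\C^n$,
\[
\inf_K\frac{\delta_N(K)}{\delta(K)}=1+\frac{(n+1)^2}{4n}\,\frac{\log N}{N}+O\Bigl(\frac1N\Bigr)\qquad\text{as }N\to\infty.
\]
\end{theorem}

Thus Leja's sequence approaches its limit from above, and never faster than $(\log N)/N$. For $n=1$ the coefficient $(n+1)^2/(4n)$ agrees with Pommerenke's bound. Nevertheless, the sequence need not be monotone.

\begin{theorem}\label{thm:counter}
For every $n\ge10^5$ there is a norm on $\C^n$ whose closed unit ball $K$ satisfies
\[
\log\frac{\delta_2(K)}{\delta_1(K)}\ge\frac{1-\log2}{4}-\frac{\log n}{\sqrt n}-\frac1n>0.04 .
\]
\end{theorem}

Since $\delta_1$ and $\delta_2$ are continuous in the Hausdorff metric, there are also smooth strictly convex bodies with $\delta_2>\delta_1$. The threshold $10^5$ has not been optimized. We do not decide whether monotonicity can fail in small dimensions, or for arbitrarily large $N$.

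The proof of \eqref{eq:szego1} rests on factoring $p_k$ into linear terms. In place of this, we treat all the orthogonal polynomials of degree $k$ as one polynomial map, and transfer its logarithmic mean to the hyperplane at infinity by a formula of E.~Bedford and B.~A.~Taylor \cite{BT88}. There we use the convexity argument behind the results of S.~Zhang \cite{Zh96} and S.~K.~Donaldson \cite{Do05} on balanced embeddings. The way we combine this argument with Jensen's inequality and the concavity of the energy also follows \cite{Do05}.

\smallskip

The rest of the article is arranged as follows.

In Section~\ref{sct:prelim}, we collect the facts on Gram determinants and on pluripotential theory that are used later.

In Section~\ref{sct:maps}, we bound the logarithmic mean of a polynomial map from below by the determinant of its leading coefficients.

In Section~\ref{sct:widom}, we apply this bound to orthogonal polynomials and prove Theorems~\ref{thm:szego} and~\ref{thm:equality} and Corollary~\ref{cor:design}.

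In Section~\ref{sct:diameters}, we prove Theorem~\ref{thm:fekete} and then construct the examples of Theorem~\ref{thm:counter}.

The appendix contains the computations for the unit ball.

\section{Preliminaries}\label{sct:prelim}

In this section, we fix the notation and state the published results on which the proofs depend. Throughout, $n\ge2$, and $|\cdot|$ is the Euclidean norm. The constants implicit in $O(\cdot)$ depend only on $n$. We normalize $\ddc=\frac{i}{\pi}\partial\bar\partial$.

\subsection{Gram and Vandermonde determinants}\label{subsct:gram}

Expanding both determinants in $|\VDM_N|^2$ gives Heine's identity
\begin{equation}\label{eq:heine}
\int|\VDM_N|^2\,d\nu^{\otimes m_N}=m_N!\,D_N(\nu).
\end{equation}

Let $T(z)=gz+a$ with $g\in\GL_n(\C)$. Composition with $T$ acts on $\cP_N$ by a block triangular matrix, whose block on $\cH_k$ has determinant $(\det g)^{kh_k/n}$. Hence
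\begin{equation}\label{eq:affine}
D_N(T_*\nu)=|\det g|^{2l_N/n}D_N(\nu)\quad\text{and}\quad\delta(TK)=|\det g|^{1/n}\delta(K).
\end{equation}
In particular, $W_k(T_*\nu,TK)=W_k(\nu,K)$.

The monomials are orthogonal in $L^2(\sigma)$, and
\begin{equation}\label{eq:monomial}
\int|z^\alpha|^2\,d\sigma=\frac{(n-1)!\,\alpha!}{(k+n-1)!}=\frac{\alpha!}{k!\,h_k}\qquad\text{for }|\alpha|=k.
\end{equation}
By the multinomial theorem and a unitary change of basis, every $L^2(\sigma)$-orthonormal basis $b=(b_1,\dots,b_{h_k})$ of $\cH_k$ satisfies
\begin{equation}\label{eq:bergman}
|b(z)|^2=h_k|z|^{2k}.
\end{equation}
So every orthonormal basis $q=(q_1,\dots,q_{m_N})$ of $\cP_N$ satisfies
\begin{equation}\label{eq:bergmanN}
|q(z)|^2=\sum_{k=0}^Nh_k|z|^{2k}\quad\text{and}\quad|\VDM_N|^2=D_N(\sigma)\,|\det(q_j(z_i))|^2.
\end{equation}
On $B$ we have $|q|^2\le m_N$. Hadamard's inequality and \eqref{eq:heine} now give
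\begin{equation}\label{eq:ballTwoSided}
m_N!\,D_N(\sigma)\le\delta_N(B)^{2l_N}\le m_N^{m_N}D_N(\sigma).
\end{equation}

\subsection{Green functions, equilibrium measures, and Robin functions}\label{subsct:green}

A general reference for this subsection is \cite{Kl91}. Let $\cL$ be the class of plurisubharmonic functions $u$ on $\C^n$ for which $u-\log^+|z|$ is bounded above, and let $\cL^+$ be the subclass for which this difference is bounded. For a non-pluripolar compact set $K$, the \emph{Green function} $V_K$ is the upper semicontinuous regularization of
\[
\sup\{u\in\cL:u\le0\text{ on }K\}.
\]
It is nonnegative and belongs to $\cL^+$. The \emph{equilibrium measure} $\mu_K:=(\ddc V_K)^n$ is a probability measure on $K$. It gives no mass to pluripolar sets, and $V_K=0$ holds $\mu_K$-almost everywhere. Both objects transform naturally under invertible affine maps, and $V_B=\log^+|z|$.

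If $S_K(\nu)>0$, then $f>0$ $\mu_K$-almost everywhere. A nonzero polynomial therefore has positive norm in $L^2(\nu)$, and $D_N(\nu)>0$, as claimed in Section~\ref{sct:intro}.

Let $\cR$ be the class of plurisubharmonic functions $\phi$ on $\C^n$ such that $\phi(tz)=\phi(z)+\log|t|$ for $t\in\C\setminus\{0\}$ and $\phi-\log|z|$ is bounded on $\C^n\setminus\{0\}$. For $\phi\in\cR$, the current $\ddc\phi$ descends to a positive closed current $\omega_\phi$ on $\PP^{n-1}$ with locally bounded potentials, and $\omega_\phi^{n-1}$ is a probability measure. For $\phi=\log|z|$, this measure is the image of $\sigma$. The difference of two elements of $\cR$ is a bounded function on $\PP^{n-1}$.

The \emph{Robin function} $\rho_u\in\cR$ of $u\in\cL^+$ is the upper semicontinuous regularization of
\[
z\mapsto\limsup_{|t|\to\infty}\bigl(u(tz)-\log|t|\bigr).
\]
We write $\rho_K$ for $\rho_{V_K}$, so that $\rho_B=\log|z|$. We need two results of Bedford and Taylor \cite[Theorem~5.5 and Lemma~6.5]{BT88}.

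\begin{theorem}[Bedford--Taylor]\label{thm:BT}
\leavevmode
\begin{enumerate}
\item[(i)] For $u,v,w_1,\dots,w_{n-1}\in\cL^+$ and $\Theta=\ddc w_1\wedge\dots\wedge\ddc w_{n-1}$,
\[
\int_{\C^n}u\,\ddc v\wedge\Theta-\int_{\C^n}v\,\ddc u\wedge\Theta
=\int_{\PP^{n-1}}(\rho_u-\rho_v)\,\omega_{\rho_{w_1}}\wedge\dots\wedge\omega_{\rho_{w_{n-1}}}.
\]
\item[(ii)] If $u\in\cL$, $v\in\cL^+$, and $u\le v$ almost everywhere with respect to $(\ddc v)^n$, then $u\le v$ on $\C^n$.
\end{enumerate}
\end{theorem}

The integrals in (i) are finite, by the Chern--Levine--Nirenberg inequality on $\PP^n$.

\subsection{Energy and the transfinite diameter}\label{subsct:energy}

For $\phi,\psi\in\cR$ and $0\le j\le n-1$, put
\[
a_j(\phi,\psi):=\int_{\PP^{n-1}}(\phi-\psi)\,\omega_\phi^j\wedge\omega_\psi^{n-1-j},
\qquad
\cE(\phi,\psi):=\frac1n\sum_{j=0}^{n-1}a_j(\phi,\psi).
\]
This is the Monge--Amp\`ere energy on $\PP^{n-1}$. It has the following standard properties; see \cite{BB10} and \cite{BBGZ13}. It is a cocycle:
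\begin{equation}\label{eq:cocycle}
\cE(\phi,\chi)=\cE(\phi,\psi)+\cE(\psi,\chi).
\end{equation}
Integration by parts gives, for $0\le j\le n-2$,
\begin{equation}\label{eq:parts}
a_j(\phi,\psi)-a_{j+1}(\phi,\psi)=\int d(\phi-\psi)\wedge d^c(\phi-\psi)\wedge\omega_\phi^j\wedge\omega_\psi^{n-2-j}\ge0.
\end{equation}
Finally, suppose that $\phi_\tau\in\cR$ for $\tau\in\C$, and that $\phi_\tau(z)$ is smooth in $(\tau,z)$ for $z\ne0$. Then, with $t$ the real part of $\tau$,
\begin{equation}\label{eq:variation}
\frac{\partial}{\partial t}\cE(\phi_\tau,\psi)=\int\frac{\partial\phi_\tau}{\partial t}\,\omega_{\phi_\tau}^{n-1},
\qquad
\ddc_\tau\cE(\phi_\tau,\psi)=\frac1n\int_{\PP^{n-1}}\bigl(\ddc_{(\tau,z)}\phi_\tau\bigr)^n,
\end{equation}
where the last integral is taken along the fibers of $\C\times\PP^{n-1}\to\C$.

Rumely's formula \cite{Ru07}, in the form given in \cite{DR07} and \cite{BB10}, states that $-\log\delta(K)=\cE(\rho_K,\max_i\log|z_i|)$. By \eqref{eq:cocycle}, it can be written as follows.

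\begin{theorem}[Rumely]\label{thm:rumely}
For every non-pluripolar compact set $K\subseteq\C^n$,
\[
\log\frac{\delta(K)}{\delta(B)}=\cE(\rho_B,\rho_K).
\]
\end{theorem}

\section{Logarithmic means of polynomial maps}\label{sct:maps}

In this section, $K$ is a non-pluripolar compact set, $k\ge1$, and $h:=h_k$. We fix an $L^2(\sigma)$-orthonormal basis $b$ of $\cH_k$, regarded as a column vector. Let $P=(P_1,\dots,P_h)$ be a vector of polynomials of degree $k$ whose homogeneous parts $Q=(Q_1,\dots,Q_h)$ of degree $k$ form a basis of $\cH_k$. Thus $Q=Ab$ for some $A\in\GL_h(\C)$. We put
\begin{equation}\label{def:w}
w_P:=\frac1{2k}\log\frac{|P|^2}{h}\quad\text{and}\quad\phi_Q:=\frac1{2k}\log\frac{|Q|^2}{h}.
\end{equation}
The map $[Q]\colon\PP^{n-1}\to\PP^{h-1}$ is the Veronese embedding followed by a linear automorphism. Hence $\phi_Q\in\cR$, and $\omega_{\phi_Q}$ is a smooth K\"ahler form.

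We begin by moving the mean of $w_P$ to the hyperplane at infinity.

\begin{lemma}\label{lem:infinity}
We have
\[
\int w_P\,d\mu_K\ge a_0(\phi_Q,\rho_K)\ge\cE(\phi_Q,\rho_K).
\]
If the second inequality is an equality, then $\phi_Q-\rho_K$ is constant.
\end{lemma}

\begin{proof}
For $\epsilon>0$, let $w_\epsilon:=\frac1{2k}\log(\epsilon+|P|^2/h)$. Since $Q$ vanishes only at the origin, $w_\epsilon$ belongs to $\cL^+$ and its Robin function is $\phi_Q$. By Theorem~\ref{thm:BT}(i),
\[
\int w_\epsilon\,d\mu_K=\int V_K\,\ddc w_\epsilon\wedge(\ddc V_K)^{n-1}+a_0(\phi_Q,\rho_K).
\]
The first term on the right is nonnegative because $V_K\ge0$. The first inequality follows by monotone convergence as $\epsilon\downarrow0$.

By \eqref{eq:parts}, the numbers $a_j(\phi_Q,\rho_K)$ do not increase with $j$, so $a_0$ is at least their average. In the case of equality they all coincide. Then \eqref{eq:parts} with $j=n-2$ says that $\phi_Q-\rho_K$ has zero Dirichlet integral with respect to the K\"ahler form $\omega_{\phi_Q}$. This function is therefore constant almost everywhere, and so everywhere, since $\phi_Q$ and $\rho_K$ are plurisubharmonic.
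\end{proof}

The next lemma expresses the Chow stability of the Veronese embedding. It is a special case of results in \cite{Zh96} and \cite{Do05}. We give the proof because we need the exact constant and the case of equality.

\begin{lemma}\label{lem:chow}
We have
\[
\cE(\phi_Q,\rho_B)\ge\frac{\log|\det A|}{kh}.
\]
If equality holds, then $\phi_Q(z)=\log|gz|$ for some $g\in\GL_n(\C)$.
\end{lemma}

\begin{proof}
Write $A=U e^\Lambda U'$ with $U,U'$ unitary and $\Lambda=\diag(\lambda_1,\dots,\lambda_h)$ real. The factor $U$ does not change $|Q|$, and $U'b$ is again an orthonormal basis. So we may assume that $A=e^\Lambda$. For $\tau\in\C$, put
\[
\phi_\tau(z):=\frac1{2k}\log\frac{|e^{\tau\Lambda}b(z)|^2}{h},\qquad F(\tau):=\cE(\phi_\tau,\rho_B).
\]
Then $\phi_1=\phi_Q$, and $\phi_0=\rho_B$ by \eqref{eq:bergman}. The function $F$ depends only on the real part of $\tau$.

Define $\Phi\colon\C\times\PP^{n-1}\to\PP^{h-1}$ by $\Phi(\tau,[z]):=[e^{\tau\Lambda}b(z)]$. The form $\ddc_{(\tau,z)}\phi_\tau$ equals $k^{-1}\Phi^*\omega_{\mathrm{FS}}$, where $\omega_{\mathrm{FS}}$ is the Fubini--Study form, and so it is semipositive. By \eqref{eq:variation}, $F$ is convex on $\R$, and
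\[
F'(0)=\frac1{kh}\sum_{j=1}^h\lambda_j\int|b_j|^2\,d\sigma=\frac{\log|\det A|}{kh}.
\]
Since $F(0)=0$, convexity gives $F(1)\ge F'(0)$, which is the stated inequality.

Suppose that $F(1)=F'(0)$. Then $F''=0$ on $[0,1]$. By \eqref{eq:variation}, the semipositive form $(\Phi^*\omega_{\mathrm{FS}})^n$ vanishes along $\{0\}\times\PP^{n-1}$, so $\Phi$ has rank at most $n-1$ there. The map $[b]$ is an embedding onto a compact submanifold $Y$ of dimension $n-1$. Hence the vector field generating the flow $e^{\tau\Lambda}$ on $\PP^{h-1}$ is tangent to $Y$ at every point of $Y$, and $e^\Lambda$ restricts to an automorphism of $Y\cong\PP^{n-1}$. Thus there is $g\in\GL_n(\C)$ such that $e^\Lambda b(z)$ and $b(gz)$ are proportional for every $z\ne0$. The factor of proportionality is a holomorphic function on $\PP^{n-1}$, hence a constant, and we absorb it into $g$. Now \eqref{eq:bergman} gives $\phi_Q(z)=\log|gz|$.
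\end{proof}

The two lemmas combine into our main estimate. In one variable it reduces to the inequality $\int\log|p|\,d\mu_K\ge k\log\delta(K)$ for a monic polynomial $p$ of degree $k$.

\begin{prop}\label{prop:mean}
We have
\[
\int w_P\,d\mu_K\ge\frac{\log|\det A|}{kh}+\log\frac{\delta(K)}{\delta(B)}.
\]
If both sides are zero, then $\rho_K(z)=\phi_Q(z)=\log|gz|$ for some $g\in\GL_n(\C)$.
\end{prop}

\begin{proof}
By \eqref{eq:cocycle} and Theorem~\ref{thm:rumely},
\[
\cE(\phi_Q,\rho_K)=\cE(\phi_Q,\rho_B)+\log\frac{\delta(K)}{\delta(B)}.
\]
The inequality now follows from Lemmas~\ref{lem:infinity} and~\ref{lem:chow}. If both sides are zero, then all inequalities in these lemmas are equalities. So $\phi_Q=\log|gz|$, and $\phi_Q-\rho_K$ is a constant. This constant is $a_0(\phi_Q,\rho_K)=\int w_P\,d\mu_K=0$.
\end{proof}

\section{Lower bounds for Widom factors}\label{sct:widom}

In this section, $K$ is again a non-pluripolar compact set. We derive Szeg\H{o}'s inequality from Proposition~\ref{prop:mean} in Subsection~\ref{subsct:proofSzego}, and identify the extremal sets in Subsection~\ref{subsct:extremal}.

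\subsection{Proof of Theorem~\ref{thm:szego}}\label{subsct:proofSzego}

The proposition is applied to the vector of all orthonormal polynomials of a given degree.

\begin{proof}[Proof of Theorem~\ref{thm:szego}]
Put $h:=h_k$. For $|\alpha|=k$, let $r_\alpha$ be $z^\alpha$ minus its orthogonal projection onto $\cP_{k-1}$ in $L^2(\nu)$. The Gram determinant of the $r_\alpha$ is $R_k(\nu)$. Choose an $h\times h$ matrix $C$ such that the components of $P:=C\,(r_\alpha)_\alpha$ are orthonormal in $L^2(\nu)$. Then $|\det C|^2=1/R_k(\nu)$, and the leading part of $P$ is $Q=C\,(z^\alpha)_\alpha$. In the same way, $b=C_\sigma(z^\alpha)_\alpha$ with $|\det C_\sigma|^2=1/R_k(\sigma)$. Hence $Q=Ab$ with $|\det A|^2=R_k(\sigma)/R_k(\nu)$, and by \eqref{def:W},
\begin{equation}\label{eq:WandA}
\frac{\log|\det A|}{kh}+\log\frac{\delta(K)}{\delta(B)}=-\frac1{2k}\log W_k(\nu,K).
\end{equation}
Proposition~\ref{prop:mean} thus reads
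\[
-\log W_k(\nu,K)\le\int\log\frac{|P|^2}{h}\,d\mu_K.
\]
Since $S_K(\nu)>0$ and $f\in L^1(\mu_K)$, the function $\log f$ is $\mu_K$-integrable. We add its integral to both sides and use Jensen's inequality:
\begin{equation}\label{eq:jensen}
\log\frac{S_K(\nu)}{W_k(\nu,K)}
\le\int\log\Bigl(\frac{|P|^2}{h}f\Bigr)d\mu_K
\le\log\int\frac{|P|^2}{h}f\,d\mu_K
\le\log\int\frac{|P|^2}{h}\,d\nu=0.
\end{equation}
This proves the theorem.
\end{proof}

Taking $\nu=\mu_K$, for which $S_K(\nu)=D_0(\nu)=1$, and multiplying over $k$, we obtain
\begin{equation}\label{eq:product}
D_N(\mu_K)=D_N(\sigma)\biggl(\frac{\delta(K)}{\delta(B)}\biggr)^{2l_N}\prod_{k=1}^NW_k(\mu_K,K)^{h_k}
\ge D_N(\sigma)\biggl(\frac{\delta(K)}{\delta(B)}\biggr)^{2l_N}.
\end{equation}

\subsection{Extremal sets}\label{subsct:extremal}

Two lemmas prepare the proof of Theorem~\ref{thm:equality}. The first is a uniqueness statement of the kind found in \cite[Section~6]{BT88}.

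\begin{lemma}\label{lem:unique}
Let $u\in\cL^+$ satisfy $u\ge0$, $\rho_u=\rho_K$, and $u=0$ $\mu_K$-almost everywhere. Then $u=V_K$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:BT}(ii) gives $u\le V_K$. For $0\le j\le n$, put
\[
J_j:=\int V_K\,(\ddc V_K)^j\wedge(\ddc u)^{n-j}.
\]
Since the Robin functions agree, Theorem~\ref{thm:BT}(i) gives, for $j<n$,
\[
J_j=\int u\,(\ddc V_K)^{j+1}\wedge(\ddc u)^{n-1-j}\le J_{j+1}.
\]
Thus $0\le J_0\le J_n=0$, so that $V_K=0\le u$ almost everywhere with respect to $(\ddc u)^n$. A second use of Theorem~\ref{thm:BT}(ii) gives $V_K\le u$.
\end{proof}

The second lemma is false for $n=1$, and it explains why lemniscates have no counterpart in higher dimensions.

\begin{lemma}\label{lem:translate}
Let $P$ and $Q$ be as in Section~\ref{sct:maps}. If $(\ddc w_P)^n=0$ on a nonempty open subset of $\{P\ne0\}$, then $P(z)=Q(z-a)$ for some $a\in\C^n$.
\end{lemma}

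\begin{proof}
Put $\widetilde P(t,z):=t^kP(z/t)$, and let $\Psi:=[\widetilde P]$ be the corresponding rational map from $\PP^n$ to $\PP^{h-1}$. On $\{P\neq0\}$ we have $\ddc w_P=k^{-1}\Psi^*\omega_{\mathrm{FS}}$, so by hypothesis the generic rank of $\Psi$ is at most $n-1$. The closure $Z$ of its image is therefore an irreducible variety of dimension at most $n-1$. The map $\Psi$ is regular along the hyperplane $\{t=0\}$, where it coincides with the embedding $[Q]$. Hence $Z=[Q](\PP^{n-1})$.

It follows that $[Q]^{-1}\circ\Psi$ is a rational map from $\PP^n$ to $\PP^{n-1}$. Represent it by a vector $G=(G_1,\dots,G_n)$ of forms of a common degree $d$ without a common factor. This map is the identity on $\{t=0\}$, and $n\ge2$, so $d\ge1$. The span of the components of $Q(G)$ contains $G_1^k,\dots,G_n^k$, so these components have no common factor either. Since $\widetilde P$ and $Q(G)$ define the same rational map, $\widetilde P=\lambda\,Q(G)$ for some form $\lambda$. Comparing degrees, we find $k=\deg\lambda+dk$. Thus $d=1$ and $\lambda$ is a constant.

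The linear map $z\mapsto G(0,z)$ induces the identity on $\PP^{n-1}$. So $G(t,z)=c\,(z-ta)$ with $c\ne0$ and $a\in\C^n$. Setting $t=0$ gives $\lambda c^k=1$, and setting $t=1$ gives $P(z)=Q(z-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose that $W_k(\mu_K,K)=1$. Let $P$ and $Q$ be as in the proof of Theorem~\ref{thm:szego}, with $\nu=\mu_K$. All terms in \eqref{eq:jensen} are then zero. By the case of equality in Jensen's inequality, $|P|^2=h$, and so $w_P=0$, $\mu_K$-almost everywhere. By \eqref{eq:WandA}, both sides in Proposition~\ref{prop:mean} vanish. Hence
\[
\rho_K(z)=\phi_Q(z)=\log|gz|\qquad\text{for some }g\in\GL_n(\C).
\]
The function $u:=\max\{w_P,0\}$ belongs to $\cL^+$ and has Robin function $\phi_Q$. By Lemma~\ref{lem:unique}, $V_K=u$. On the nonempty open set $\{w_P>0\}$ we therefore have $(\ddc w_P)^n=\mu_K=0$. Lemma~\ref{lem:translate} gives $P(z)=Q(z-a)$, and consequently
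\[
V_K(z)=\log^+|g(z-a)|.
\]
This is the Green function of the ellipsoid $a+g^{-1}B$.

Conversely, suppose that $V_K$ is the Green function of an ellipsoid. By \eqref{eq:affine} we may assume that $V_K=V_B$. Then $\mu_K=\sigma$, and $\delta(K)=\delta(B)$ by Theorem~\ref{thm:rumely}. So $W_k(\mu_K,K)=1$ for all $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:design}]
Let $q$ be an $L^2(\sigma)$-orthonormal basis of $\cP_N$. For a probability measure $\nu$, the quotient $D_N(\nu)/D_N(\sigma)$ is the determinant of the Gram matrix of $q$ in $L^2(\nu)$. If $\nu$ is carried by $B$, then this matrix has trace at most $m_N$ by \eqref{eq:bergmanN}, and so its determinant is at most $1$. Thus $\cD_N(B)=D_N(\sigma)$, and the inequality follows from \eqref{eq:product}.

Suppose that equality holds. Then $W_1(\mu_K,K)=1$ by \eqref{eq:product} and Theorem~\ref{thm:szego}. By Theorem~\ref{thm:equality} and \eqref{eq:affine}, we may assume that $V_K=V_B$. Then $K$ contains the support $\partial B$ of $\mu_K$. Moreover, $\delta(K)=\delta(B)$, and hence $\cD_N(K)=D_N(\sigma)$. For $z\in K$ and $0\le t\le1$, let $\nu_t$ be the sum of $(1-t)\sigma$ and a mass $t$ at $z$. Then
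\[
1\ge\frac{D_N(\nu_t)}{D_N(\sigma)}=(1-t)^{m_N-1}\bigl(1-t+t|q(z)|^2\bigr).
\]
Differentiating at $t=0$ gives $|q(z)|^2\le m_N$, that is, $|z|\le1$. So $\partial B\subseteq K\subseteq B$, and the polynomial hull of $K$ is $B$.

Conversely, by \eqref{eq:affine} it is enough to consider a set $K$ with polynomial hull $B$. Then $\delta(K)=\delta(B)$, because $\VDM_N$ is a polynomial in each point, and $\cD_N(K)\le\cD_N(B)$. Hence equality holds.
\end{proof}

\section{Behavior of the diameters}\label{sct:diameters}

In this section, we study the sequence $\delta_N(K)$. Its distance from the limit is estimated in Subsection~\ref{subsct:proofFekete}, and the failure of monotonicity is shown in Subsection~\ref{subsct:examples}.

\subsection{Proof of Theorem~\ref{thm:fekete}}\label{subsct:proofFekete}

Besides \eqref{eq:product}, the proof uses two facts about the constant \eqref{def:gamma}, which are verified in Lemmas~\ref{lem:ballAsymp} and~\ref{lem:gammaOne}:
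\begin{equation}\label{eq:gammaFacts}
\gamma_N>1\quad\text{and}\quad\frac{\log\gamma_N}{m_N}=\frac{n+1}{2}\log N+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fekete}]
Since $\mu_K$ is a probability measure on $K$, \eqref{eq:heine} and \eqref{eq:product} give
\[
\delta_N(K)^{2l_N}\ge m_N!\,D_N(\mu_K)\ge\gamma_N\,\delta(K)^{2l_N}.
\]
Together with $\gamma_N>1$, this is the first assertion. On the other hand, \eqref{eq:ballTwoSided} and the bound $m^m\le e^m\,m!$ give
\[
\delta_N(B)^{2l_N}\le e^{m_N}\gamma_N\,\delta(B)^{2l_N}.
\]
Since $m_N/(2l_N)=(n+1)/(2nN)$, we conclude that
\[
\frac{n+1}{2nN}\cdot\frac{\log\gamma_N}{m_N}
\le\log\inf_K\frac{\delta_N(K)}{\delta(K)}
\le\frac{n+1}{2nN}\Bigl(\frac{\log\gamma_N}{m_N}+1\Bigr).
\]
The second assertion follows from \eqref{eq:gammaFacts} upon exponentiating.
\end{proof}

\subsection{Non-monotone examples}\label{subsct:examples}

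The examples are absolutely convex hulls of random points on the sphere, as in the construction of E.~D.~Gluskin \cite{Gl81}. We choose the points from a determinantal distribution, which makes their quadratic Vandermonde determinant large. There are only about $n^2/2$ points, and this is too few for any $n$ of them to have a determinant much larger than the typical one.

\begin{lemma}\label{lem:points}
Let $M:=m_2=(n+1)(n+2)/2$, and let $p\ge1$ be an integer. There are points $z_1,\dots,z_M\in\partial B$ such that
\begin{equation}\label{eq:largeTwo}
|\VDM_2(z_1,\dots,z_M)|^2\ge\tfrac12(2e)^{-M}
\end{equation}
and, for all indices $i_1<\dots<i_n$,
\begin{equation}\label{eq:smallOne}
|\det(z_{i_1},\dots,z_{i_n})|^2\le s:=\Bigl(\frac{3M^n}{n!}\Bigr)^{1/p}\binom{n+p}{p}\frac{n!}{n^n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be an $L^2(\sigma)$-orthonormal basis of $\cP_2$. By \eqref{eq:heine} and \eqref{eq:bergmanN},
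\[
\kappa:=\frac{|\VDM_2|^2}{M!\,D_2(\sigma)}=\frac{|\det(q_j(z_i))|^2}{M!}
\]
is the density of a probability measure $\Pi$ with respect to $\sigma^{\otimes M}$. Clearly $\Pi(\kappa<1/2)\le1/2$. By \eqref{eq:monomial}, $D_2(\sigma)\ge(n(n+1))^{-M}$. Also $M!\ge(M/e)^M$ and $M\ge n(n+1)/2$. So \eqref{eq:largeTwo} holds wherever $\kappa\ge1/2$.

Expand $\det(q_j(z_i))$ along its first $n$ rows and integrate over the other points. The complementary minors are orthogonal, each with squared norm $(M-n)!$. By the Cauchy--Binet formula, the law of $(z_1,\dots,z_n)$ under $\Pi$ has density
\begin{equation}\label{eq:marginal}
\frac{(M-n)!}{M!}\det\bigl(\langle q(z_i),q(z_j)\rangle\bigr)_{i,j\le n}\le\frac{(M-n)!}{M!}\,M^n
\end{equation}
with respect to $\sigma^{\otimes n}$. Here we used Hadamard's inequality and $|q|^2=M$ on $\partial B$.

Under $\sigma^{\otimes n}$, the Gram--Schmidt process and unitary invariance show that $|\det(z_1,\dots,z_n)|^2$ is a product of independent variables $\xi_1,\dots,\xi_n$. The variable $\xi_j$ is distributed as the squared length of the projection of a uniform unit vector onto a fixed subspace of dimension $j$. It has the beta distribution with parameters $(j,n-j)$ for $j<n$, and $\xi_n=1$. Hence
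\[
\bE\,\xi_j^p=\prod_{i=0}^{p-1}\frac{j+i}{n+i}\le\Bigl(\frac{j+p}{n}\Bigr)^p,
\qquad
\int|\det|^{2p}\,d\sigma^{\otimes n}\le\biggl(\binom{n+p}{p}\frac{n!}{n^n}\biggr)^p.
\]
By \eqref{eq:marginal} and the symmetry of $\Pi$,
\[
\int\sum_{i_1<\dots<i_n}|\det(z_{i_1},\dots,z_{i_n})|^{2p}\,d\Pi
\le\frac{M^n}{n!}\biggl(\binom{n+p}{p}\frac{n!}{n^n}\biggr)^p=\frac{s^p}{3}.
\]
By Markov's inequality, the event that \eqref{eq:smallOne} fails for some choice of indices has $\Pi$-probability at most $1/3$. Since $1/2+1/3<1$, some configuration has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take the points of Lemma~\ref{lem:points} with $p:=\lceil\sqrt n\,\rceil$, and put
\[
K:=\Bigl\{\sum_{i=1}^Mc_iz_i:c_i\in\C,\ \sum_{i=1}^M|c_i|\le1\Bigr\}.
\]
By \eqref{eq:largeTwo}, the points do not lie in a hyperplane. So $K$ is the closed unit ball of a norm on $\C^n$.

Since $l_2=n(n+2)$ and $M/l_2=(n+1)/(2n)$, \eqref{eq:largeTwo} gives
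\begin{equation}\label{eq:deltaTwo}
\log\delta_2(K)\ge-\frac{n+1}{4n}\log(2e)-\frac{\log2}{2n(n+2)}\ge-\frac{1+\log2}{4}-\frac1n.
\end{equation}

By multilinearity, the bound \eqref{eq:smallOne} holds for any $n$ vectors in $K$. Expanding $\VDM_1$ along its column of ones and using $l_1=n$, we get
\[
\delta_1(K)^{2n}\le(n+1)^2s.
\]
For $n\ge10^5$, the three factors of $s$ are controlled by
\[
\frac{3M^n}{n!}\le3\Bigl(\frac{eM}{n}\Bigr)^n\le(2n)^n,\qquad
\binom{n+p}{p}\le\Bigl(\frac{e(n+p)}{p}\Bigr)^p\le(3\sqrt n)^{\sqrt n+1},\qquad
\frac{n!}{n^n}\le\sqrt n\,e^{1-n}.
\]
Therefore
\[
2n\log\delta_1(K)\le-n+\sqrt n\Bigl(\frac32\log n+\log6\Bigr)+3\log(n+1)+3\le-n+2\sqrt n\log n.
\]
In the last step we used $\frac12\log n-\log6>3$ and $\sqrt n\ge\log(n+1)+1$. Hence
\begin{equation}\label{eq:deltaOne}
\log\delta_1(K)\le-\frac12+\frac{\log n}{\sqrt n}.
\end{equation}
Subtracting \eqref{eq:deltaOne} from \eqref{eq:deltaTwo} gives the first inequality of the theorem. The second holds because $(1-\log2)/4>0.0767$, while $(\log n)/\sqrt n+1/n<0.0365$ for $n\ge10^5$.
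\end{proof}

\appendix

\section{The constants of the unit ball}

This appendix verifies \eqref{eq:gammaFacts}. We put
\[
H_n:=\sum_{j=1}^n\frac1j\quad\text{and}\quad
\beta_k:=\frac{\log R_k(\sigma)}{h_k}=\frac1{h_k}\sum_{|\alpha|=k}\log\frac{\alpha!}{k!\,h_k},
\]
where the last equality comes from \eqref{eq:monomial}. The value of $\delta(B)$ in the next lemma is due to M.~J\k{e}drzejowski \cite{Je91}.

\begin{lemma}\label{lem:ballAsymp}
We have $2\log\delta(B)=1-H_n$. For $k,N\ge1$,
\[
\beta_k=2k\log\delta(B)-\frac{n-1}{2}\log k+O(1)
\quad\text{and}\quad
\frac{\log\gamma_N}{m_N}=\frac{n+1}{2}\log N+O(1).
\]
\end{lemma}

\begin{proof}
Exactly $h_{k-j}$ multi-indices of length $k$ have $\alpha_1\ge j$. Hence
\[
\beta_k+\log h_k=\sum_{j=1}^k\Bigl(\frac{nh_{k-j}}{h_k}-1\Bigr)\log j.
\]
The coefficients in this sum add up to zero, because $\sum_{j=1}^kh_{k-j}=\sum_{|\alpha|=k}\alpha_1=kh_k/n$. So we may replace $\log j$ by $\log(j/k)$, and
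\[
\beta_k+\log h_k=\sum_{j=1}^kg_k\Bigl(\frac jk\Bigr)\log\frac jk,
\qquad\text{where }g_k(x):=n\prod_{i=1}^{n-1}\Bigl(1-\frac{kx}{k+i}\Bigr)-1.
\]
The polynomial $g_k$ has constant term $n-1$, and its coefficients differ from those of $n(1-x)^{n-1}-1$ by $O(1/k)$. For $1\le r\le n-1$, the function $x^r\log x$ has bounded variation on $[0,1]$, so
\[
\sum_{j=1}^k\Bigl(\frac jk\Bigr)^r\log\frac jk=k\int_0^1x^r\log x\,dx+O(1).
\]
For $r=0$, Stirling's formula gives the same relation with an additional term $\frac12\log k$. Since $\int_0^1(n(1-x)^{n-1}-1)\log x\,dx=1-H_n$ and $\log h_k=(n-1)\log k+O(1)$, we obtain
\[
\beta_k=k(1-H_n)-\frac{n-1}{2}\log k+O(1).
\]
Multiply by $h_k$ and sum over $1\le k\le N$. As $\sum_{k=1}^Nh_k\log(N/k)\le Nh_N=O(m_N)$, this gives
\[
\log D_N(\sigma)=l_N(1-H_n)-\frac{n-1}{2}\,m_N\log N+O(m_N).
\]
By \eqref{eq:ballTwoSided}, it follows that $2\log\delta(B)=1-H_n$. The formula for $\gamma_N$ now follows from \eqref{def:gamma} and $\log(m_N!)=nm_N\log N+O(m_N)$.
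\end{proof}

The remaining fact requires a bound without an unspecified constant.

\begin{lemma}\label{lem:gammaOne}
We have $\gamma_N>1$ for every $N\ge1$.
\end{lemma}

\begin{proof}
Put $I_k:=k(1-H_n)-\beta_k$. By \eqref{def:gamma} and Lemma~\ref{lem:ballAsymp},
\[
\gamma_N=\prod_{k=1}^N\frac{m_k!}{m_{k-1}!}\,e^{-h_kI_k}\ge\prod_{k=1}^N\bigl((m_{k-1}+1)e^{-I_k}\bigr)^{h_k}.
\]
So it suffices to show that $e^{I_k}<m_{k-1}+1$.

Let $\theta=(\theta_1,\dots,\theta_n)$ be uniformly distributed on the simplex of probability vectors. Given $\theta$, let $X_1,X_2,\dots$ be independent elements of $\{1,\dots,n\}$ with law $\theta$. A word of length $k$ with letter counts $\alpha$ occurs as $(X_1,\dots,X_k)$ with probability $\bE\,\theta^\alpha=\alpha!/(k!\,h_k)$. The vector of counts is therefore uniformly distributed, and $\beta_k$ is the expected logarithm of the probability of the observed word.

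If $X_1,\dots,X_j$ have counts $\alpha$, then the conditional law of $\theta$ is the Dirichlet distribution with parameters $\alpha_i+1$. Thus
\[
\pi_j(i):=\bE(\theta_i\mid X_1,\dots,X_j)=\frac{\alpha_i+1}{n+j},
\qquad
\bE(\theta_i^2\mid X_1,\dots,X_j)=\pi_j(i)\,\frac{\alpha_i+2}{n+j+1}.
\]
We have $\beta_k=\sum_{j=0}^{k-1}\bE\log\pi_j(X_{j+1})$ and $\bE\log\theta_{X_{j+1}}=n\,\bE(\theta_1\log\theta_1)=1-H_n$. By Jensen's inequality,
\[
I_k=\sum_{j=0}^{k-1}\bE\log\frac{\theta_{X_{j+1}}}{\pi_j(X_{j+1})}
\le\sum_{j=0}^{k-1}\log\bE\sum_{i=1}^n\frac{\theta_i^2}{\pi_j(i)}
=\log\prod_{j=0}^{k-1}\frac{2n+j}{n+j+1}.
\]
Every factor of this product is less than $2$, which settles the case $k=1$. Let $k\ge2$. The product of the first two factors is at most $n+1$: it equals $5/3$ for $n=2$, and it is less than $4$ for $n\ge3$. For $j\ge2$, the $j$-th factor is at most $(n+j)/j$. Hence
\[
e^{I_k}\le\prod_{j=1}^{k-1}\frac{n+j}{j}=m_{k-1},
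\]
and the proof is complete.
\end{proof}

\end{document}
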